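\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[margin=2.9cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{examples}[equation]{Examples}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Satake}{\mathscr{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fB}{\mathfrak{B}}
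\newcommand{\fS}{\mathfrak{S}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Harish-Chandra's principle for discrete subgroups]{The Satake compactification and Harish-Chandra's principle for discrete subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
According to Harish-Chandra, the tempered representations of a real reductive group $G$ all arise from square-integrable representations by parabolic induction. We shall prove a version of this principle for an arbitrary discrete subgroup $\Gamma$ of $G$. Every tempered representation of $\Gamma$ splits into summands indexed by the $G$-orbits in the Satake compactification. Each summand embeds into a parabolically induced representation in a way that preserves its commutant, and the von Neumann algebra that it generates has rank at most the semisimple real rank of the corresponding Levi subgroup. For a lattice in a semisimple group, the regular representation plays the role of the discrete series. If the lattice is cocompact, then our results apply to all representations of its reduced $C^*$-algebra.
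\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to carry over to discrete subgroups a basic principle of Harish-Chandra: a tempered irreducible representation of a real reductive group $G$ can always be found inside a representation that is parabolically induced from one that is square-integrable modulo center. Bradd, Higson and Yuncken have explained this principle by means of the Satake compactification $\Satake$ of the symmetric space of $G$ \cite{BHY1,BHY2}. We shall show that $\Satake$ also governs the tempered representations of every discrete subgroup $\Gamma\subseteq G$.

It is not obvious what the statement should be. The group $\Gamma$ is seldom of type I, so the natural objects to study are its factor representations $\pi$ and their von Neumann algebras $\pi(\Gamma)''$, rather than its irreducible representations. As for induction, the following language is convenient. If $Y$ is a Borel $\Gamma$-space, then a \emph{covariant measure on $Y$ for $\pi$} is a positive operator-valued measure $E$ with
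\[
E(Y)=1\quad\text{and}\quad \pi(g)E(S)\pi(g)^*=E(gS).
\]
By the theorems of Naimark and Mackey, a representation of $G$ embeds into one that is induced from a closed subgroup $P$ exactly when it has a covariant measure on $G/P$. But for $\Gamma$ the existence of such a measure on a flag variety says nothing, since by Arveson's extension theorem every representation of $C^*_r(\Gamma)$ has one, including the regular representation. The significant question is whether the measure can be chosen to take its values \emph{in the von Neumann algebra $\pi(\Gamma)''$}.

Let $\Sigma$ be the set of simple restricted roots of $G$. The $G$-orbits in $\Satake$ are indexed by the subsets $I\subseteq\Sigma$, and each of them fibers over a flag variety:
\[
\Satake_I= G/K_IA_I\overline N_I\longrightarrow G/M_IA_I\overline N_I=G/\overline P_I .
\]
The fiber is the symmetric space $M_I/K_I$, whose rank is $|I|$. A covariant measure on the base expresses parabolic induction, and a lift of that measure to $\Satake_I$ expresses square-integrability along $M_I$; see Section~\ref{sec-induction}.

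We shall use the word \emph{tempered} as Harish-Chandra did, to refer to the growth of matrix coefficients (Definition~\ref{def-tempered}). Representations with a total set of vectors whose coefficients lie in $\ell^{2+\varepsilon}(\Gamma)$ for all $\varepsilon>0$ are tempered. If $\Gamma$ is a cocompact lattice, then a recent theorem of Ma, Tiwari and Yu \cite{MTY} implies that \emph{every} representation of $C^*_r(\Gamma)$ is tempered. Here is our main result.

\begin{theorem*}
Let $\Gamma$ be a discrete subgroup of a real reductive group $G$. Every tempered unitary representation of $\Gamma$ is a direct sum of mutually disjoint representations $\pi_I$, for $I\subseteq\Sigma$, with the following properties.
\begin{enumerate}[\rm (i)]
\item There is a covariant measure for $\pi_I$ on the orbit $\Satake_I$ whose pushforward to $G/\overline P_I$ takes its values in $\pi_I(\Gamma)''$.
\item The algebra $\pi_\emptyset(\Gamma)''$ is injective. If $G$ has compact center, then $\pi_\Sigma$ is contained in a multiple of the regular representation.
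\item Suppose that $\pi_I\ne0$, and let $\mathcal C$ be the centralizer of any faithful normal state on $\pi_I(\Gamma)''$. Every family of mutually commuting non-injective subfactors of $\mathcal C$ has at most $|I|$ members. If $\mathcal C$ contains the von Neumann algebra $L(\Lambda)$ of a lattice $\Lambda$ in a connected semisimple Lie group $G'$ with finite center, then $\operatorname{rank}_{\R}G'\le |I|$.
\end{enumerate}
\end{theorem*}

For lattices this becomes an alternative of the kind that Harish-Chandra found.

\begin{corollary*}
Let $\Gamma$ be a lattice in a connected semisimple Lie group $G$ with finite center, and let $\pi$ be a tempered factor representation of $\Gamma$. Exactly one of the following holds:
\begin{enumerate}[\rm (a)]
\item $\pi$ is contained in a multiple of the regular representation;
\item for some proper parabolic subgroup $P$ there is a covariant measure on $G/P$ with values in $\pi(\Gamma)''$.
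\end{enumerate}
In case \textup{(b)}, no centralizer of a faithful normal state on $\pi(\Gamma)''$ contains a copy of $L(\Gamma)$.
\end{corollary*}

The proof has two parts. First we shall show that the standard form of $\pi(\Gamma)''$, viewed as a representation of $\Gamma\times\Gamma$, is weakly contained in $\ell^2(\Gamma)$. This allows us to assign to its vectors a position in $\Satake$. Right translations change that position, but not its image in the flag variety, and parts (i) and (ii) follow. Then we shall show that a nonamenable group of unitaries pushes every vector that it centralizes out of compact sets in the fibers $M_I/K_I$, and so towards smaller orbits. This can happen at most $|I|$ times, which gives (iii).

Several ingredients are borrowed. The first part combines the spectral radius argument of Cowling, Haagerup and Howe \cite{CHH} with Haagerup's use of self-polar forms to prove weak containment; see \cite[Ch.\,23]{Pisier} and \cite{BMO}. The study of $\ell^2(\Gamma)$ at infinity goes back, in rank one, to Akemann and Ostrand \cite{AO} and Skandalis \cite{Skandalis}, while the right invariance of flags in higher rank was exploited by Boutonnet, Ioana and Peterson \cite{BIP}. The model for the second part is Ozawa's solidity theorem \cite{Ozawa}, together with Isono's extension of it to tensor products \cite{Isono}; the passage from a lattice to a cocycle over its ambient group follows Zimmer \cite{Zimmer}. Boundary realizations of irreducible tempered representations of free groups were studied by Kuhn and Steger \cite{KS}. For the regular representation of a Kazhdan lattice, much finer rigidity results are proved in \cite{OpenAI}; we shall not use them.

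We should be clear about what is not proved here. The theorem is not a classification, and the decomposition in it need not be unique. Moreover, for a non-cocompact lattice of higher rank, such as $SL(3,\Z)$, there are representations of $C^*_r(\Gamma)$ that are not tempered in our sense, and we do not know whether the theorem extends to all of them.

Throughout, representations $\pi$ of $\Gamma$ act on separable Hilbert spaces, and inclusions of von Neumann algebras are normal and unital.

\section{The Satake compactification and its flag varieties}

In this section we shall prove the two geometric facts on which the paper rests.

\subsection{Background information on the Satake compactification}
We use the conventions of \cite[Sec.\,3]{BHY1}. Fix an Iwasawa decomposition $G=KAN$. For $I\subseteq\Sigma$, let $P_I=M_IA_IN_I$ be the standard parabolic subgroup, let $\overline P_I=M_IA_I\overline N_I$ be its opposite, and let $K_I=K\cap M_I$. Recall that
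\[
G=K\overline P_I\quad\text{and}\quad K\cap\overline P_I=K_I .
\]

The Satake compactification $\Satake$ is a compact metrizable $G$-space. We shall need the following consequences of Oshima's description of it \cite{Oshima}, for which see \cite[Secs.\,3.3--3.6]{BHY1}. There is a continuous surjection
\[
G\times[0,\infty)^\Sigma\longrightarrow\Satake,\qquad (g,t)\longmapsto \lb g,t\rb ,
\]
that is equivariant for left translations and satisfies $\lb ga,t\rb=\lb g,a\cdot t\rb$ for $a\in A$, where $(a\cdot t)_\alpha=a^\alpha t_\alpha$. Let $t_I$ be the characteristic function of $I$, and let $x_I=\lb e,t_I\rb$. The points $x_I$ represent the distinct $G$-orbits $\Satake_I$. The stabilizer of $x_I$ is $K_IA_I\overline N_I$, and the closure of $\Satake_I$ is the union of the orbits $\Satake_J$ with $J\subseteq I$. We shall write $o=x_\Sigma$.

\begin{definition}
The \emph{flag} of the point $gx_I\in\Satake_I$ is the coset $g\overline P_I$, viewed as an element of the disjoint union of all the varieties $G/\overline P_I$. A \emph{flag function} is a bounded Borel function on $\Satake$ whose value at a point depends only on the flag of that point.
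\end{definition}

For instance, the characteristic function of each orbit is a flag function.

\subsection{Right translations}

\begin{lemma}\label{lem-right}
Let $b\in G$. If $(x,x')$ lies in the closure of
$\{\,(go,gbo):g\in G\,\}$ in $\Satake\times\Satake$,
then $x$ and $x'$ have the same flag.
\end{lemma}

\begin{proof}
Suppose that $g_jo\to x$ and $g_jbo\to x'$. Use the Cartan decomposition to write $g_j=k_ja_jk_j'$, with $a_j^\alpha\le1$ for all $\alpha\in\Sigma$, and the Iwasawa decomposition to write $k_j'b\in n_ja_j'K$. After passing to a subsequence we may assume that
\[
k_j\to k,\quad n_j\to n,\quad a_j'\to a'\quad\text{and}\quad a_j^\alpha\to t_\alpha\quad(\alpha\in\Sigma).
\]
Let $I=\{\,\alpha:t_\alpha\ne0\,\}$. Then $a_jo\to\lb e,t\rb=a''x_I$ for some $a''\in A$. If $\gamma$ is a positive root, then $a_j^\gamma$ converges, and the limit is zero unless $\gamma$ is in the span of $I$. So $a_jn_ja_j^{-1}$ converges to an element $n'\in M_I$. Therefore
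\[
x=ka''x_I\quad\text{and}\quad x'=\lim_j\, k_j(a_jn_ja_j^{-1})a_j'a_jo=kn'a'a''x_I ,
\]
and both points have the flag $k\overline P_I$.
\end{proof}

\subsection{Almost equivariant maps}
The stabilizers of points in $\Satake$ are amenable, but those of flags usually are not. So we cannot expect an almost equivariant map into $L^2(G)$ to depend only on the flag. The next lemma provides a substitute: two maps, each with one of these properties, whose overlap is bounded below. Let $\lambda_G$ be the left regular representation of $G$.

\begin{lemma}\label{lem-kappa}
Let $Q\subseteq\Satake$ be a set that meets each orbit in a compact set. There are uniformly bounded Borel maps $\kappa_n,\kappa_n'\colon\Satake\to L^2(G)$, for $n\ge1$, such that
\begin{enumerate}[\rm (i)]
\item $\|\lambda_G(g)\kappa_n(x)-\kappa_n(gx)\|\to0$ for all $g\in G$ and $x\in\Satake$;
\item $\kappa_n'(x)$ depends only on the flag of $x$;
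\item $\langle\kappa_n(x),\kappa_n'(x)\rangle\ge 1_Q(x)$ for all $x\in\Satake$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to work on a single orbit $\Satake_I$. Its points have the form $klx_I$, with $k\in K$ and $l\in M_I$, and the pair $(k,l)$ is unique up to replacement by $(kk_1,k_1^{-1}lk_2)$, with $k_1,k_2\in K_I$. There is a compact set $C_0\subseteq M_I$ with $Q\cap\Satake_I\subseteq KC_0x_I$. Choose compact, left $K_I$-invariant sets $U,C\subseteq M_I$ such that $U$ has nonempty interior and $C_0U\subseteq C$. Normalize the Haar measure of $M_I$ so that $U$ has measure one.

The group $A_I\overline N_I$ is solvable, so by Reiter's condition there are probability densities $m_n\in L^1(G)$ with $\|r\cdot m_n-m_n\|_1\to0$ for all $r\in A_I\overline N_I$; the dot denotes left translation. Let
\[
m_n^U=\int_U l\cdot m_n\,dl\quad\text{and}\quad m_n^C=\int_C l\cdot m_n\,dl .
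\]
These functions are left $K_I$-invariant. So the formulas
\[
\kappa_n(klx_I)=(kl\cdot m_n^U)^{1/2}\quad\text{and}\quad\kappa_n'(klx_I)=(k\cdot m_n^C)^{1/2}
\]
define continuous maps on $\Satake_I$, with values of norm $1$ and $\operatorname{vol}(C)^{1/2}$, respectively. Property (ii) is evident. If $l\in C_0$, then $l\cdot m_n^U\le m_n^C$, and (iii) follows. Finally, write $gkl=k'l'r$, with $k'\in K$, $l'\in M_I$ and $r\in A_I\overline N_I$. For $x=klx_I$ we have $gx=k'l'x_I$, and hence
\[
\|\lambda_G(g)\kappa_n(x)-\kappa_n(gx)\|^2\le\|r\cdot m_n^U-m_n^U\|_1\le\int_U\|(l_1^{-1}rl_1)\cdot m_n-m_n\|_1\,dl_1 .
\]
Since $M_I$ normalizes $A_I\overline N_I$, the right-hand side tends to zero by dominated convergence.
\end{proof}

\section{Tempered representations and their standard forms}

In this section $\Gamma$ may be any countable group.

\subsection{Definition of temperedness}

\begin{definition}\label{def-tempered}
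A function $\varphi$ on $\Gamma$ is \emph{tempered} if
\[
\limsup_{n\to\infty}\ \|\varphi\|_{\ell^2(S^n)}^{1/n}\le1
\]
for every finite set $S\subseteq\Gamma$, where $S^n$ is the set of $n$-fold products of elements of $S$. A unitary representation $\pi$ is \emph{tempered} if the function $g\mapsto\langle\pi(g)v,v\rangle$ is tempered for a total set of vectors $v$.
\end{definition}

\begin{examples}
(i) By H\"older's inequality, a function that belongs to $\ell^{2+\varepsilon}(\Gamma)$ for every $\varepsilon>0$ is tempered.

(ii) Let $\Gamma$ be a cocompact lattice in a real reductive group, and let $\lambda$ be its regular representation. According to \cite[Thm.\,1.3]{MTY},
\[
\|\lambda(f)\|\le e^{o(R)}\|f\|_2 ,
\]
uniformly over all functions $f$ supported in the word ball of radius $R$. By duality, every state of $C^*_r(\Gamma)$ is a tempered function on $\Gamma$. So every representation of $C^*_r(\Gamma)$ is tempered.
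\end{examples}

\begin{lemma}\label{lem-state}
If $\pi$ is tempered and nonzero, then $\pi(\Gamma)''$ has a faithful normal state $\varphi$ for which $g\mapsto\varphi(\pi(g))$ is tempered.
\end{lemma}

\begin{proof}
Choose a total sequence of unit vectors whose states $\varphi_k$ are tempered, an increasing sequence of finite sets $S_k$ with union $\Gamma$, and constants $D_k\ge1$ such that
$\|\varphi_k\|_{\ell^2(S_k^n)}\le D_ke^{n/k}$ for all $n$. Let $\varphi$ be the normalization of $\sum_k2^{-k}D_k^{-1}\varphi_k$. It is faithful and normal. If $S\subseteq S_m$, then the sum of the terms with $k\ge m$ has $\ell^2(S^n)$-norm at most $e^{n/m}$, while the sum of the others is tempered. Since $m$ may be arbitrarily large, $\varphi$ is tempered.
\end{proof}

\subsection{The standard form}
Let $\cM=\pi(\Gamma)''$, and let $L^2(\cM)$ be its standard form \cite[Ch.\,IX]{Takesaki}. This is an $\cM$-bimodule, with right action $\zeta y=Jy^*J\zeta$, and the left and right actions are each other's commutants. We shall regard it as a $\C[\Gamma]$-bimodule too, omitting $\pi$ from the notation. If $\varphi$ is a faithful normal state, with vector $\xi=\varphi^{1/2}$ and modular operator $\Delta$, then
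\[
\|x\xi\|^2=\varphi(x^*x),\quad \|\xi x\|^2=\varphi(xx^*)\quad\text{and}\quad \xi x=\Delta^{1/2}x\xi .
\]
The following maximality property is due to Pusz and Woronowicz \cite{PW}. We include the short proof.

\begin{lemma}\label{lem-pw}
If $s$ is a positive Hermitian form on $\C[\Gamma]$ such that $|s(x,y)|\le\|x\xi\|\,\|\xi y\|$ for all $x$ and $y$, then $s(x,x)\le\langle x\xi,\xi x\rangle$ for all $x$.
\end{lemma}

\begin{proof}
By Kaplansky's density theorem, $\C[\Gamma]\xi$ is a core for $\Delta^{1/2}$. So $s$ determines a positive form on the domain of $\Delta^{1/2}$ with $|s(u,v)|\le\|u\|\,\|\Delta^{1/2}v\|$. On the spectral subspace of $\Delta$ for an interval $[1/m,m]$, this form is given by a positive operator $B$ with $\|\Delta^{-1/2}B\|\le1$. The positive operator $\Delta^{-1/4}B\Delta^{-1/4}$ is similar to $\Delta^{-1/2}B$, so its norm is at most one. Hence $s(u,u)\le\langle\Delta^{1/2}u,u\rangle$ on each of these subspaces, and their union is a core for $\Delta^{1/2}$.
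\end{proof}

\subsection{Weak containment in the two-sided regular representation}
For $x,y\in\C[\Gamma]$, let $x\otimes\overline y\in\C[\Gamma\times\Gamma]$ act on any bimodule by $\zeta\mapsto x\zeta y^*$. In particular it acts on $\ell^2(\Gamma)$.

\begin{theorem}\label{thm-weak}
Let $\varphi$ be as in Lemma~\textup{\ref{lem-state}}, and let $\xi=\varphi^{1/2}$. There is a state $\Omega$ on $\fB(\ell^2(\Gamma))$ such that
\[
\Omega(x\otimes\overline y)=\langle x\xi y^*,\xi\rangle\qquad\forall x,y\in\C[\Gamma].
\]
\end{theorem}

\begin{proof}
Let $\Pi\subseteq\C[\Gamma\times\Gamma]$ be the convex cone of all finite sums $T=\sum_i x_i\otimes\overline{x_i}$. It contains $1$, and it is closed under products and adjoints. For such a sum, $\langle T\xi,\xi\rangle$ is nonnegative, and
\[
\langle T\xi,\xi\rangle=\sum_i\langle x_i\xi,\xi x_i\rangle\le\tfrac12\,\varphi\Bigl(\sum_i x_i^*x_i+x_ix_i^*\Bigr)=\tfrac12\,\varphi(T^*\delta_e+T\delta_e),
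\]
where the last argument is computed in $\C[\Gamma]\subseteq\ell^2(\Gamma)$. Suppose that $T$ is self-adjoint, and write $\|T\|$ for its norm on $\ell^2(\Gamma)$. There is a finite set $S$ such that $T^{2n}\delta_e$ is supported in $S^n$ for every $n$. Therefore
\[
\langle T\xi,\xi\rangle^{2n}\le\langle T^{2n}\xi,\xi\rangle\le\varphi(T^{2n}\delta_e)\le\|\varphi\|_{\ell^2(S^n)}\,\|T\|^{2n}.
\]
Since $\varphi$ is tempered, we obtain $\langle T\xi,\xi\rangle\le\|T\|$. For general $T\in\Pi$, apply this to $T+T^*+c$, with $c$ a large positive number. The result is
\begin{equation}\label{eq-cone}
\langle T\xi,\xi\rangle\le\max_\Omega\ \operatorname{Re}\Omega(T)\qquad\forall T\in\Pi,
\end{equation}
where the maximum is over all states on $\fB(\ell^2(\Gamma))$.

A single state works for all $T$. Indeed, given $T_1,\dots,T_m\in\Pi$, the vectors
\[
\bigl(\operatorname{Re}\Omega(T_j)-\langle T_j\xi,\xi\rangle\bigr)_{j=1}^m
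\]
form a compact convex subset of $\R^m$. If it missed $[0,\infty)^m$, then a separating functional would give a nonnegative combination of the $T_j$ violating \eqref{eq-cone}. So by compactness there is a state $\Omega$ with $\operatorname{Re}\Omega(T)\ge\langle T\xi,\xi\rangle$ for all $T\in\Pi$.

The conjugation $J_0\colon x\mapsto x^*$ of $\ell^2(\Gamma)$ interchanges the operators $x\otimes\overline y$ and $y\otimes\overline x$. After averaging $\Omega$ with the state $Z\mapsto\overline{\Omega(J_0ZJ_0)}$, we may therefore assume that the form $s(x,y)=\Omega(x\otimes\overline y)$ is Hermitian. The difference
\[
d(x,y)=s(x,y)-\langle x\xi,\xi y\rangle
\]
is now a positive form with $d(1,1)=0$. So $d(x,1)=0=d(1,y)$ for all $x$ and $y$. In terms of the GNS vector $\eta$ of $\Omega$, this gives $\|x\eta\|=\|x\xi\|$ and $\|\eta y\|=\|\xi y\|$. Hence
\[
|s(x,y)|=|\langle x\eta,\eta y\rangle|\le\|x\xi\|\,\|\xi y\| .
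\]
By Lemma~\ref{lem-pw} we have $d\le0$, and so $d=0$, as required.
\end{proof}

\section{The Harish-Chandra principle}

From now on, $\Gamma$ will be a discrete subgroup of $G$. In this section we shall prove parts (i) and (ii) of the main theorem.

\subsection{The Satake algebra of a discrete subgroup}

\begin{definition}
Let $f\in C(\Satake)$ act on $\ell^2(\Gamma)$ as multiplication by the function $g\mapsto f(go)$. The \emph{Satake algebra} $\fS\subseteq\fB(\ell^2(\Gamma))$ is the $C^*$-algebra generated by these operators together with the left and right translations by $\Gamma$.
\end{definition}

In any unital representation of $\fS$, the action of $C(\Satake)$ determines a projection-valued measure on $\Satake$, which is covariant for the left action of $\Gamma$. So bounded Borel functions act too, and every vector has a spectral measure on $\Satake$.

\begin{lemma}\label{lem-commute}
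In every unital representation of $\fS$, the flag functions commute with the right action of $\Gamma$.
\end{lemma}

\begin{proof}
Let $R_b$ be right multiplication by $b\in\Gamma$. On $\ell^2(\Gamma)$, the operator $R_b^*fR_b$ is multiplication by $f(gbo)$. So $f\otimes f'\mapsto f\cdot R_b^*f'R_b$ defines a homomorphism $C(\Satake\times\Satake)\to\fS$, which factors through restriction to the closed set in Lemma~\ref{lem-right}. In any representation, the associated spectral measure on $\Satake\times\Satake$ is carried by that set. A flag function $F$ satisfies $F(x)=F(x')$ there, and so $F=R_b^*FR_b$.
\end{proof}

In particular, the projection $1_{\Satake_I}$ commutes with all of $\fS$.

\subsection{Decomposition according to orbits}

\begin{definition}\label{def-attached}
A unitary representation $\pi$ of $\Gamma$ is \emph{attached to $\Satake_I$} if the $\C[\Gamma]$-bimodule $L^2(\pi(\Gamma)'')$ embeds isometrically into a representation $\cK$ of $\fS$ in which $1_{\Satake_I}$ is the identity operator.
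\end{definition}

\begin{theorem}\label{thm-decomposition}
Every tempered representation of $\Gamma$ is a direct sum of mutually disjoint representations $\pi_I$, with $\pi_I$ attached to $\Satake_I$.
\end{theorem}

\begin{proof}
Let $\cM=\pi(\Gamma)''$. Restrict the state in Theorem~\ref{thm-weak} to $\fS$, and let $\cK$ be its GNS representation. The sub-bimodule generated by the cyclic vector is a copy of $L^2(\cM)$. Let $c_I$ be the compression of $1_{\Satake_I}$ to this subspace. It commutes with both actions of $\Gamma$, so it lies in the center of $\cM$. Since $\sum_Ic_I=1$, there are central projections $z_I\in\cM$, with sum $1$, such that $c_Iz_I\ge2^{-|\Sigma|}z_I$. The map
\[
L^2(\cM z_I)\longrightarrow 1_{\Satake_I}\cK,\qquad\zeta\longmapsto 1_{\Satake_I}c_I^{-1/2}\zeta ,
\]
is an isometric embedding of bimodules. So we may take $\pi_I=z_I\pi$.
\end{proof}

It remains to show that every representation attached to $\Satake_I$ has the properties listed in the main theorem.

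\begin{proposition}\label{prop-measure}
If $\pi$ is attached to $\Satake_I$, then it has a covariant measure on $\Satake_I$ whose pushforward to $G/\overline P_I$ takes its values in $\cM=\pi(\Gamma)''$.
\end{proposition}

\begin{proof}
Let $E_0$ be the compression to $L^2(\cM)$ of the projection-valued measure on $\cK$. It is covariant for the left action of $\Gamma$. If $S$ is the preimage of a Borel subset of $G/\overline P_I$, then by Lemma~\ref{lem-commute} the operator $E_0(S)$ commutes with the right action, so it belongs to $\cM$. Now realize $\pi$ as a submodule of $L^2(\cM)\otimes\ell^2$, and compress $E_0\otimes1$ to it.
\end{proof}

\subsection{The open and closed orbits}

\begin{proposition}\label{prop-extreme}
If $\pi$ is attached to $\Satake_\emptyset$, then $\pi(\Gamma)''$ is injective. If $G$ has compact center and $\pi$ is attached to $\Satake_\Sigma$, then $\pi$ is contained in a multiple of the regular representation.
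\end{proposition}

\begin{proof}
The action of $\Gamma$ on $\Satake_\emptyset=G/\overline P_\emptyset$ is amenable, and so the full crossed product $C(\Satake_\emptyset)\rtimes\Gamma$ is nuclear \cite[Secs.\,4.3 and 5.4]{BO}. The von Neumann algebra $\mathcal R$ that it generates on $\cK$ is therefore injective. By Lemma~\ref{lem-commute}, $\mathcal R$ commutes with the right action of $\Gamma$, so compression to $L^2(\cM)$ maps $\mathcal R$ into $\cM$. On the von Neumann subalgebra generated by $\Gamma$, this compression is a normal surjective homomorphism, which has a multiplicative section. Thus the identity map of $\cM$ factors through $\mathcal R$ by completely positive contractions, and $\cM$ is injective.

If $G$ has compact center, then $\Gamma$ acts properly on $\Satake_\Sigma=G/K$. So there is a Borel function $c\ge0$ with $\sum_{g\in\Gamma}c(g^{-1}x)=1$ for all $x$. If $E$ is a covariant measure on $G/K$, then
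\[
v\longmapsto\sum_{g\in\Gamma}\delta_g\otimes E(c)^{1/2}\pi(g)^*v
\]
is an isometry that intertwines $\pi$ with $\lambda\otimes1$.
\end{proof}

\subsection{Interpretation as parabolic induction}\label{sec-induction}
The following translation will not be needed later, but it explains the analogy with Harish-Chandra's theorem. Replace $\pi$ by the quasi-equivalent representation on $L^2(\cM)$, and let $\cK$ be as in Definition~\ref{def-attached}. Induce the left action of $\Gamma$ on $\cK$ to $G$. The result carries a system of imprimitivity based on $G/\Gamma\times\Satake_I$, so by Mackey's theorem it is induced from $K_IA_I\overline N_I$. Inducing in stages, we find that it is induced from a representation of $\overline P_I$ whose restriction to $M_I$ is induced from the compact group $K_I$.

Next, pass to the closed subspace of $\cK$ that is generated from $L^2(\cM)$ by the flag functions. Here the right action of $\Gamma$ extends to a normal right action of $\cM$, which commutes with the flag functions. We obtain an embedding
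\[
\Ind_\Gamma^G\pi\subseteq\Ind_{\overline P_I}^G\sigma ,
\]
where $\sigma$ is a covariant representation of the pair $(\overline P_I,C_0(G/\Gamma))$ such that
\begin{enumerate}[\rm (i)]
\item the restriction of $\sigma$ to $M_I$ is contained in a multiple of $L^2(M_I)$, and
\item every self-intertwiner of $\pi$ is induced from a self-intertwiner of $\sigma$.
\end{enumerate}
The group $\overline N_I$ cannot be required to act trivially, since it moves the points of $G/\Gamma$.

\section{The rank of a tempered representation}

In this section we shall prove part (iii) of the main theorem. Fix a nonzero representation $\pi$ attached to $\Satake_I$, an embedding $L^2(\cM)\subseteq\cK$ as in Definition~\ref{def-attached}, and a faithful normal state $\psi$ on $\cM=\pi(\Gamma)''$. No growth condition is imposed on $\psi$.

\subsection{Unitaries and their positions}
To treat lattices in other Lie groups we shall need coefficients. Let $\cN$ be any von Neumann algebra with a faithful normal tracial state, and let
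\[
\cP=\cN\vt\cM,\qquad\cH=L^2(\cN)\otimes L^2(\cM)\qquad\text{and}\qquad\xi_0=1\otimes\psi^{1/2}\in\cH .
\]
Thus $\cH$ is the standard form of $\cP$. We shall write $L_x$ and $R_x$ for left and right multiplication by $x$. Let $\cU$ be the group of unitaries $u\in\cP$ for which $u\xi_0=\xi_0u$.

\begin{definition}
For $u\in\cU$, denote by $p_u$ the spectral measure on $\Satake$ of the unit vector $u\xi_0\in L^2(\cN)\otimes\cK$. A subgroup of $\cU$ is \emph{amenable over $\cN$} if its conjugation action on $\cN\vt\fB(L^2(\cM))$ fixes a state.
\end{definition}

\subsection{Escape from an orbit}
Fix a free ultrafilter $\omega$ on the natural numbers.

\begin{proposition}\label{prop-escape}
Let $(u_j)$ be a sequence in $\cU$. Let $\cG\subseteq\cU$ be a subgroup that commutes with every $u_j$ and is not amenable over $\cN$. For $v\in\cG$, let $\nu_v=\lim_\omega p_{vu_j}$ in the weak-$*$ topology. If $Q\subseteq\Satake$ meets each orbit in a compact set, then there is a function $f$ on $\cG$ such that
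\begin{enumerate}[\rm (i)]
\item $f(v)\ge\nu_v(Q)$ for all $v\in\cG$;
\item $f$ is a matrix coefficient of a unitary representation of the discrete group $\cG$ that has no nonzero fixed vector;
\item $|f(v)-f(v')|\le \mathrm{constant}\cdot\|(v-wv')\xi_0\|$ for all $v,v'\in\cG$ and all unitaries $w\in\cN$.
\end{enumerate}
Moreover, any union of orbits that carries $\nu_1$ also carries every $\nu_v$.
\end{proposition}

\begin{proof}
Let $\cK^\sharp$ be the Hilbert space ultrapower of $L^2(\cN)\otimes\cK$. It is a representation of $\fS$, equipped with commuting left and right actions of $\cN$, and it contains the ultrapower of $\cH$. Let $\xi\in\cK^\sharp$ be the class of the sequence $(u_j\xi_0)$. Since $u_j\xi_0=\xi_0u_j$,
\begin{equation}\label{eq-normal}
\|x\xi\|=\|x\xi_0\|\quad\text{and}\quad\|\xi x\|=\|\xi_0x\|\qquad\forall x\in\cP .
\end{equation}
So both actions of $\cP$ on the closed span $\cH_0$ of $\cP\xi\cP$ are normal. If $v\in\cG$, then $v\xi=\xi v$, and $\nu_v$ is the spectral measure of this vector.

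The algebraic tensor product $\cP_0=\cN\odot\C[\Gamma]$ acts on the left of all of $\cK^\sharp$, and its image in $\cP$ is strongly dense. By \eqref{eq-normal}, $v\xi$ lies in the closure of $\cP_0\xi$. Since $\cP_0$ commutes with each $1_{\Satake_J}$, the last assertion in the proposition follows. We shall construct $f$ in three steps.

\smallskip
\emph{Step 1: Extending the right action.} Let $\cD$ be the von Neumann algebra on $\cK^\sharp$ generated by the left action of $\cN$ and the right actions of $\cN$ and $\Gamma$. The subspace $\cH_0$ is invariant under $\cD$. Let $z\in\cD$ be the central projection for which restriction is an isomorphism from $\cD z$ onto $\cD|_{\cH_0}$. By normality, $\cD|_{\cH_0}$ includes the right action of $\cP$. So if $D\subseteq\fB(\cH)$ is the $C^*$-algebra generated by the operators $L_a$ $(a\in\cN)$ and $R_y$ $(y\in\cP)$, then there is a $*$-homomorphism
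\[
\vartheta\colon D\longrightarrow\cD z
\]
that agrees on $\cH_0$ with the ultrapower action of $D$. Its image commutes with the left action of $\Gamma$ and, by Lemma~\ref{lem-commute}, with all flag functions. Note that $\vartheta(L_a)=L_az$ for $a\in\cN$.

\smallskip
\emph{Step 2: A norm estimate.} Take the maps $\kappa_n$ and $\kappa'_n$ from Lemma~\ref{lem-kappa}. Using an orthonormal basis $(e_i)$ of $L^2(G)$ and the Borel functional calculus, define
\[
V_n\colon\cK^\sharp\longrightarrow\cK^\sharp\otimes L^2(G),\qquad V_n\zeta=\sum_i\langle\kappa_n(\,\cdot\,),e_i\rangle\,\zeta\otimes e_i ,
\]
and define $V_n'$ in the same way from $\kappa_n'$. There is a constant $C$ with $\|V_n\|\,\|V_n'\|\le C$ for all $n$. The operator $(V_n')^*V_n$ is given by the function $\langle\kappa_n,\kappa_n'\rangle$. Let $\chi$ be the weak limit of these operators along $\omega$. Then $\chi\ge1_Q$, and $\chi$ commutes with $\cN$. Define a bilinear form on $\cP$ by
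\[
F(x,y)=\langle\chi x\xi,\xi y^*\rangle .
\]

Let $x=a\otimes g\in\cP_0$ and let $y\in\cP$. By Lemma~\ref{lem-kappa}(i) and dominated convergence,
\[
\bigl\|(x\otimes\lambda_G(g))V_n\xi-V_nx\xi\bigr\|^2\le\|a\|^2\int_{\Satake}\|\lambda_G(g)\kappa_n(p)-\kappa_n(gp)\|^2\,d\nu_1(p)\longrightarrow0 .
\]
The components of $V_n'$ are flag functions, so
$V_n'(\xi y^*)=(\vartheta(R_y)^*\otimes1)V_n'\xi$.
Together these give
\begin{equation}\label{eq-F}
F(a\otimes g,y)=\lim_\omega\ \bigl\langle\bigl(L_g\,\vartheta(L_aR_y)\otimes\lambda_G(g)\bigr)V_n\xi,\,V_n'\xi\bigr\rangle .
\end{equation}
Since $\Gamma$ is discrete, $G$ is a disjoint union of Borel sets $hB$, with $h\in\Gamma$. The unitary $\sum_hL_h\otimes1_{hB}$ commutes with $\cD\otimes1$, and it conjugates $1\otimes\lambda_G(g)$ to $L_g\otimes\lambda_G(g)$. Moreover $\lambda_G$ restricts to a multiple of the regular representation $\lambda$ of $\Gamma$. So if we define
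\[
\rho(a\otimes g)=L_a\otimes\lambda(g)\in\fB(\cH\otimes\ell^2(\Gamma)),
\]
then \eqref{eq-F} implies that
\begin{equation}\label{eq-estimate}
\Bigl|\sum_iF(x_i,y_i)\Bigr|\le C\,\Bigl\|\sum_i\rho(x_i)(R_{y_i}\otimes1)\Bigr\|
\end{equation}
for all finite families of elements $x_i\in\cP_0$ and $y_i\in\cP$.

\smallskip
\emph{Step 3: The unitary representation.} Let $\widetilde\cP=\cN\vt\fB(L^2(\cM))$. The formula $R_T=JT^*J$ extends the right action on $\cH$ from $\cP$ to $\widetilde\cP$, and the operators $R_T\otimes1$ commute with the norm closure $\mathfrak A$ of $\rho(\cP_0)$. Use the Hahn--Banach theorem to extend the functional in \eqref{eq-estimate} to the $C^*$-algebra generated by these two commuting algebras, and write the extension as a vector functional. We obtain a representation $\alpha$ of $\mathfrak A$, a commuting anti-representation $\beta$ of $\widetilde\cP$, and vectors $\eta,\eta'$ such that
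\begin{equation}\label{eq-coefficient}
F(x,y)=\langle\alpha(x)\beta(y)\eta,\eta'\rangle
\end{equation}
for $x\in\cP_0$ and $y\in\cP$.

Now $\mathfrak A=\cN\otimes_{\min}C^*_r(\Gamma)$, and $\pi$ factors through $C^*_r(\Gamma)\subseteq\fS$. So $\mathfrak A$ maps onto a weakly dense subalgebra of $\cP$, and this identifies $\cP$ with $\mathfrak A^{**}q$ for a central projection $q\in\mathfrak A^{**}$. By \eqref{eq-normal}, $F$ is normal in its first variable. We may therefore cut down by the projection $\alpha(q)$, which commutes with $\beta$, without changing \eqref{eq-coefficient}. After doing so, $\alpha$ is a unital normal representation of $\cP$, and \eqref{eq-coefficient} holds for all $x,y\in\cP$.

The formula $v\mapsto\alpha(v)\beta(v^*)$ defines a unitary representation of $\cG$. If $\zeta$ were a fixed unit vector, then $\beta(v)\zeta=\alpha(v)\zeta$ for all $v\in\cG$, and so
\[
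\langle\beta(vTv^*)\zeta,\zeta\rangle=\langle\beta(T)\alpha(v)\zeta,\alpha(v)\zeta\rangle=\langle\beta(T)\zeta,\zeta\rangle\qquad\forall T\in\widetilde\cP .
\]
This would make $\cG$ amenable over $\cN$. Thus the function
\[
f(v)=F(v,v^*)=\langle\chi v\xi,v\xi\rangle
\]
satisfies (ii). It satisfies (i) because $\chi\ge1_Q$. It satisfies (iii) by \eqref{eq-normal}, because $\chi$ commutes with $\cN$.
\end{proof}

\subsection{Descending through the orbits}
Let $Y_k$ be the union of the orbits $\Satake_J$ with $|J|\le k$. It is closed in $\Satake$, and $Y_{-1}$ is empty.

\begin{definition}
A subgroup $\cG_0\subseteq\cU$ \emph{reaches level $k$} if the weak-$*$ closure of $\{\,p_u:u\in\cG_0\,\}$ contains a measure carried by $Y_k$.
\end{definition}

The trivial group reaches level $|I|$, and no group reaches level $-1$.

\begin{lemma}\label{lem-descent}
Suppose that $\cG_0$ reaches level $k$, and that $\cG\subseteq\cU$ commutes with $\cG_0$ and is not amenable over $\cN$. Let $\cG_1\subseteq\cG$ be a subgroup such that every nonnegative function on $\cG$ with properties \textup{(ii)} and \textup{(iii)} of Proposition~\textup{\ref{prop-escape}} has infimum zero on $\cG_1$. Then $\cG_0\cG_1$ reaches level $k-1$. The choice $\cG_1=\cG$ is always permitted.
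\end{lemma}

\begin{proof}
Choose $u_j\in\cG_0$ so that $p_{u_j}$ converges to a measure carried by $Y_k$. Choose an increasing sequence of compact sets $Q_m\subseteq Y_k\setminus Y_{k-1}$ whose interiors in $Y_k$ cover $Y_k\setminus Y_{k-1}$. Each orbit in $Y_k\setminus Y_{k-1}$ is relatively closed, so Proposition~\ref{prop-escape} applies to $Q_m$. It gives $v_m\in\cG_1$ such that $\nu_{v_m}$ is carried by $Y_k$ and $\nu_{v_m}(Q_m)<1/m$. Any weak-$*$ limit point of these measures is carried by $Y_{k-1}$, which proves the first assertion.

As for the second, in a unitary representation with no nonzero fixed vector, the closed convex hull of every orbit contains zero. So a matrix coefficient cannot be bounded below by a positive number.
\end{proof}

\begin{theorem}\label{thm-rank}
Let $\mathcal C\subseteq\cM$ be the centralizer of $\psi$.
\begin{enumerate}[\rm (i)]
\item If $\mathcal B_1,\dots,\mathcal B_s\subseteq\mathcal C$ are mutually commuting non-injective factors, then $s\le|I|$.
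\item If $\Lambda$ is a lattice in a connected semisimple Lie group $G'$ with finite center and real rank $s$, and if $L(\Lambda)\subseteq\mathcal C$, then $s\le|I|$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), take $\cN=\C$. The unitary group of the finite factor $\mathcal B_i$ lies in $\cU$. It is not amenable over $\C$, since an invariant state would be a hypertrace, and this would make $\mathcal B_i$ injective \cite{Connes}. By $s$ applications of Lemma~\ref{lem-descent}, the product of these groups reaches level $|I|-s$. So $s\le|I|$.

For (ii), let $X=G'/\Lambda$, with its invariant probability measure, and let $c\colon G'\times X\to\Lambda$ be the cocycle associated to a Borel section. Let $\cN$ be the crossed product of $L^\infty(X)$ by $G'$, viewed as a discrete group, and denote its canonical unitaries by $w_h$. The formula
\[
\theta(h)=w_h\,c(h,\,\cdot\,)\in\cN\vt L(\Lambda)
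\]
defines a homomorphism $\theta\colon G'\to\cU$. Let $L\subseteq G'$ be a closed, connected, noncompact simple subgroup with finite center. We shall check that Lemma~\ref{lem-descent} applies with $\cG=\theta(L)$, and with $\cG_1$ the image of any unbounded subgroup of $L$.

First, $\theta(L)$ is not amenable over $\cN$. Indeed, the $L(\Lambda)$-module $L^2(\cM)$ embeds into a multiple of $\ell^2(\Lambda)$, so there is a normal, unital, completely positive and $\Lambda$-equivariant map $\ell^\infty(\Lambda)\to\fB(L^2(\cM))$. Tensoring with $L^\infty(X)$ gives a unital positive map
\[
L^\infty(G')\cong L^\infty(X\times\Lambda)\longrightarrow\cN\vt\fB(L^2(\cM))
\]
that intertwines left translation by $h$ with conjugation by $\theta(h)$. An invariant state would therefore give an $L$-invariant mean on $L^\infty(G')$. There is no such mean, since $L$ contains a discrete nonabelian free group.

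Second, let $f\ge0$ be a function on $\theta(L)$ with properties (ii) and (iii) of Proposition~\ref{prop-escape}. The map $h\mapsto c(h,\,\cdot\,)$ is continuous for convergence in measure, so property (iii) shows that $f\circ\theta$ is continuous on $L$. A continuous function that is a matrix coefficient for the underlying discrete group is a coefficient of a continuous unitary representation \cite[(2.24)]{Eymard}. So by the Howe--Moore theorem \cite{HM}, $f\circ\theta$ has a limit $\ell$ at infinity. Every convex combination of right translates of $f\circ\theta$ has the same limit. But by property (ii) there are such combinations with arbitrarily small supremum norm. Hence $\ell=0$, as required.

Now define subgroups $G'_j$ of real rank $s-j$ as follows, starting from $G'_0=G'$. If $j<s$, choose a noncompact simple factor $L_j$ of $G_j'$, and a nontrivial one-parameter subgroup $T_j$ of a maximal split torus of $L_j$ on which all but one of the simple restricted roots vanish. Let $G'_{j+1}$ be the commutator subgroup of the identity component of the centralizer of $T_j$ in $G_j'$. Each $L_j$ commutes with $T_0,\dots,T_{j-1}$. So by $s$ applications of Lemma~\ref{lem-descent}, the group $\theta(T_0\cdots T_{s-1})$ reaches level $|I|-s$, and again $s\le|I|$.
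\end{proof}

The main theorem is the combination of Theorems~\ref{thm-decomposition} and~\ref{thm-rank} with Propositions~\ref{prop-measure} and~\ref{prop-extreme}.

\subsection{The case of lattices}

\begin{proof}[Proof of the corollary]
A factor representation has only one nonzero summand $\pi_I$. If $I=\Sigma$, then (a) holds, and otherwise (b) holds. Suppose that both (a) and (b) hold. Then $\pi(\Gamma)''$ has a normal tracial state, and composing it with the covariant measure gives a $\Gamma$-invariant probability measure on $G/P$. Averaging over $G/\Gamma$ gives a $G$-invariant probability measure on $G/P$, which does not exist when $P$ is a proper parabolic subgroup. Finally, in case (b) we must have $I\ne\Sigma$, so that $|I|<\operatorname{rank}_{\R}G$, and the last assertion follows from Theorem~\ref{thm-rank}(ii).
\end{proof}

\begin{examples}
(i) The bound $|I|$ cannot be improved in general. Let $\Gamma$ be a product of $r$ surface groups in $G=PSL(2,\R)^r$. Given $I\subseteq\{1,\dots,r\}$, take the regular representation of each factor in $I$, and an irreducible representation of the reduced $C^*$-algebra of each of the others, and let $\pi$ be the tensor product. The irreducible factors are not contained in the regular representation, so by the main theorem they are attached to the closed orbit. It follows that $\pi$ is attached to $\Satake_I$. Its von Neumann algebra is the tensor product of a type I factor with $|I|$ non-injective finite factors.

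(ii) Case (b) of the corollary concerns more than injective algebras, even when $G$ is simple. Let $\Gamma=SL(n,\Z)$, with $n\ge4$, let $Z$ be the cyclic group generated by a hyperbolic matrix in the upper left copy of $SL(2,\Z)$, and let $\pi$ be the representation on $\ell^2(\Gamma/Z)$. It is tempered, because each conjugate of $Z$ meets $S^m$ in $O(m)$ elements. It is disjoint from the regular representation, because it has a cyclic vector fixed by the infinite group $Z$. That vector defines a faithful normal state on the commutant $\pi(\Gamma)'$, whose centralizer contains the von Neumann algebra of $SL(n-2,\Z)$. So $\pi(\Gamma)'$ is not injective, and neither is $\pi(\Gamma)''$.
\end{examples}

\end{document}
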